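\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Copt}{C_{\mathrm{opt}}}

\title{Visibility Partitions and Deterministic Potato Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a simple polygon with $n$ vertices. The potato-peeling problem asks for a convex polygon of maximum area contained in $P$. We give a deterministic $(1-\eps)$-approximation algorithm that runs in $O(n\log n)$ time for every fixed $\eps>0$, with polynomial dependence on $1/\eps$. This settles a problem of Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr, and it also improves on the $O(n\log^2 n)$ time of their Monte Carlo algorithm. A constant-factor approximation takes only linear time.

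The main tool is a partition of $P$ into $O(n)$ pieces, computable in linear time. The convex hull of each piece has area at most a constant times the optimum, and every convex subset of $P$ has a constant fraction of its area in a single piece. For polygons with $h$ holes we obtain a deterministic $(1-\eps)$-approximation in time near-linear in $n+h^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a polygon with $n$ vertices, regarded as a closed region of the plane. It is \emph{simple} if it has no holes. A \emph{chord} is a segment in $P$ that meets the boundary of $P$ exactly in its two endpoints. Let $\Copt$ be a convex body of maximum area contained in $P$, and let $\opt=\area(\Copt)$. Computing $\Copt$ is the \emph{potato-peeling problem} of Goodman~\cite{Go81}.

Chang and Yap~\cite{CY86} solved the problem exactly for simple polygons in $O(n^7)$ time. Hall-Holt et al.~\cite{HKKMS06} gave a constant-factor approximation in $O(n\log n)$ time. Cabello et al.~\cite{CCKSV17} obtained a randomized algorithm that returns a $(1-\eps)$-approximation with probability at least $2/3$, in time
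\begin{equation}\label{eq:old}
O\bigl(n(\log^2 n+\eps^{-3}\log n+\eps^{-4})\bigr).
\end{equation}
To our knowledge this is the best previous bound. They left two problems open: to find a \emph{deterministic} $(1-\eps)$-approximation in near-linear time, and to achieve subquadratic time for polygons with an unbounded number of holes. Here we settle the first problem and make progress on the second.

\paragraph{A partition that locates convex subsets.}
Our starting point is an idea of Dumitrescu, Har-Peled and T\'oth~\cite{DHT14}, who approximate the largest empty convex body amidst $n$ points in a square. They list rectangles of many shapes and orientations, one of which is a rough bounding box of the optimum. Once that rectangle is mapped to a square, the optimum is fat, and it can be found by a discretization whose size depends only on $\eps$. Their list has quadratic size and is tied to the square container. We show that a simple polygon supplies its own list, of linear size: the bounding boxes of the pieces in the following theorem.

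\begin{theorem}\label{thm:partition}
A simple polygon $P$ with $n$ vertices can be partitioned in $O(n)$ time into pieces, each a union of trapezoids, with $O(n)$ trapezoids in total, such that:
\begin{enumerate}
\item[(i)] every piece $X$ satisfies $\area(\conv X)\le 32\,\opt$;
\item[(ii)] every convex body $C\subseteq P$ has a convex subset of area at least $\area(C)/108$ that lies in a single piece.
\end{enumerate}
\end{theorem}

The same construction yields a constant-factor approximation in optimal time. We have not tried to optimize the constants.

\begin{theorem}\label{thm:const}
In a simple polygon with $n$ vertices, a triangle of area at least $\opt/144$ can be found deterministically in $O(n)$ time.
\end{theorem}

\paragraph{Approximation schemes.}
Throughout, $0<\eps\le 1/2$. Put $\rho=\area(P)/\opt$. If $P$ is simple, any triangulation shows that $\rho\le n-2$. Our main result is the following.

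\begin{theorem}\label{thm:simple}
In a simple polygon with $n$ vertices, a convex polygon of area at least $(1-\eps)\opt$ can be found deterministically in time
\[
O\bigl(n+\rho\,(\eps^{-1}\log\eps^{-1}\,\log n+\eps^{-4})\bigr).
\]
\end{theorem}

This bound never exceeds~\eqref{eq:old}. For fixed $\eps$ it is $O(n\log n)$, and it is linear when $\rho=O(n/\log n)$. The algorithm does not need to know $\rho$.

\begin{theorem}\label{thm:holes}
In a polygon with $n$ vertices and $h$ holes, a convex polygon of area at least $(1-\eps)\opt$ can be found deterministically in time
\[
O\bigl((n+h^2)\,(\eps^{-1}\log\eps^{-1}\,\log^{O(1)} n+\eps^{-4})\bigr).
\]
\end{theorem}

For fixed $\eps$, this is near-linear for up to $\sqrt n$ holes, and subquadratic for up to $n^{1-\alpha}$ holes, for any fixed $\alpha>0$. It is not subquadratic when $h=\Theta(n)$, and that case of the second problem remains open.

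We work in the real RAM model. For Theorem~\ref{thm:holes} we also allow square roots, the floor function and the binary logarithm.

\paragraph{Related work.}
Cabello et al.~\cite{CCKSV17} find bounding boxes for $\Copt$ from mutually visible pairs in a random sample. Their analysis bounds the probability that two random points of $P$ see each other. Balko et al.~\cite{BJVW17} sharpened that bound to $O(1/\rho)$, using a decomposition by iterated weak visibility. We use the same kind of decomposition, namely Suri's window partition~\cite{Su90}, and our Lemma~\ref{lem:two} is a variant of an estimate for weakly visible polygons in~\cite{CCKSV17}. What we add is the refinement of the window partition that gives (i) and (ii), and so makes sampling unnecessary.

The problem treated in~\cite{DHT14} is potato peeling in a square with $n$ point holes, and the running time there is $O(\eps^{-6}n^2)$. Optimizing over convex polygons with vertices in a finite set by dynamic programming is standard~\cite{EORW92,BDL11}. Drawing the starting vertex from a smaller set than the other vertices is a device from~\cite{CCKSV17}. Our placement of points at dyadic scales in Lemma~\ref{lem:net} is in the spirit of a construction of Bambah and Woods~\cite{BW71}.

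For variants of potato peeling, see Aronov et al.~\cite{AKLS11} on triangulated domains, and Filtser et al.~\cite{FMY26} on a version that arises in convex covering.

\section{Partitioning a simple polygon}\label{sec:partition}

In this section we prove Theorems~\ref{thm:partition} and~\ref{thm:const}. We begin with two elementary facts. A \emph{cap} of a convex body $C$ is its intersection with a closed halfplane. The \emph{core} of $C$ is the body $(C+g)/2$, where $g$ is the centroid of $C$. Its area is $\area(C)/4$.

\begin{lemma}\label{lem:core}
A cap of $C$ with area less than $\area(C)/9$ is disjoint from the core.
\end{lemma}
\begin{proof}
Suppose that a closed halfplane contains $z=(c+g)/2$, where $c\in C$. The body $(C+c)/2$ lies in $C$, has centroid $z$, and has area $\area(C)/4$. A halfplane containing the centroid of a planar convex body contains at least $4/9$ of its area~\cite{Gr60}.
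\end{proof}

\begin{lemma}\label{lem:two}
Suppose that a simple polygon contains the segments $pq$, $p'q'$, $pp'$ and $qq'$, where $pq$ and $p'q'$ lie on parallel lines at distance $t>0$. Then it contains a triangle of area at least $t(|pq|+|p'q'|)/8$.
\end{lemma}
\begin{proof}
Let $a=|pq|\ge b=|p'q'|$. A simple polygon contains every region enclosed by segments that it contains. If $pp'$ and $qq'$ do not cross, the four segments enclose a trapezoid, which contains a triangle of area $ta/2$. If they cross, they enclose a triangle with base $pq$ and area $ta^2/(2a+2b)$. Both areas are at least $t(a+b)/8$.
\end{proof}

\paragraph{The window partition.}
Cut $P$ along a chord whose endpoints are not vertices. Call the two resulting polygons \emph{pockets}, with this chord as their \emph{base}. The \emph{region} of a pocket is the weak visibility polygon of its base. It consists of the points of the pocket that see some point of the base, with one-dimensional parts discarded. The rest of the pocket falls into smaller pockets. Each is cut off by a chord of $P$, called a \emph{window}, which serves as its base.

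Continuing recursively, we obtain a tiling of $P$ by regions. They are simple polygons with $O(n)$ vertices in total, and they can be computed in $O(n)$ time from a triangulation~\cite{Su90}. A triangulation takes linear time~\cite{Ch91}.

A pocket has no reflex angle at either end of its base. Hence a region $W$ lies on one side of the line through its base. Every point of $W$ is joined to the base by a segment in $W$, which we call a \emph{sightline}.

\begin{lemma}\label{lem:window}
Every convex body $C\subseteq P$ has a convex subset of area at least $\area(C)/9$ that lies in a single region.
\end{lemma}
\begin{proof}
If the base of a pocket meets the interior of $C$, then, being a chord of $P$, it cuts $C$ into two caps. By convexity, every point of the cap inside the pocket sees the base. So this cap lies in the region of that pocket. In particular, we are done if the first chord meets the interior of $C$.

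Otherwise take the smallest pocket that contains $C$, and let $W$ be its region. Each window of $W$ that meets the interior of $C$ cuts off a cap lying in a single region, and the rest of $C$ lies in $W$. If one of these caps has area at least $\area(C)/9$, we are done. If none does, $W$ contains the core of $C$ by Lemma~\ref{lem:core}.
\end{proof}

A region can have area much larger than $\opt$, so we subdivide it further.

\medskip
\noindent Algorithm {\bf A1}:
\begin{enumerate}\itemsep 1pt
\item[{\sc Step 1.}] Compute the window partition. Process each region $W$ by Steps 2--4, in coordinates where its base lies on the $x$-axis and $W$ lies above it.
\item[{\sc Step 2.}] Compute the horizontal trapezoidal decomposition of $W$. Root its adjacency tree at the trapezoid incident to the base. Regard the base as a \emph{cut} at height $0$.
\item[{\sc Step 3.}] Traverse the tree from the root. On entering a trapezoid, let $b$ be the height of its top side, and let $t$ be the height of the last cut on the path from the base. If $b\ge 2t$, make a horizontal cut across this trapezoid at height $2t$, and declare its top side to be a cut as well.
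\item[{\sc Step 4.}] Group the resulting trapezoids by the last cut on their path from the base. Output the union of each group as a piece.
\end{enumerate}

Since sightlines descend to the base, every trapezoid other than the root lies directly above its parent. On entering a trapezoid in Step 3, its bottom side has height at most $2t$. Indeed, the bottom of the root has height $0$. For any other trapezoid, either the top of the parent is the last cut, or the parent was not cut because its top is lower than $2t$. Thus Step 3 is well defined.

\paragraph{Proof of property (i).}
A piece lying between the two cuts made in one trapezoid is convex, so its area is at most $\opt$.

Every other piece $X$ belongs to a cut $s$ that is the top side of a trapezoid, at some height $t>0$. By Step 3, $X$ lies between heights $t$ and $2t$. The cut $s$ separates $X$ from the base, so all sightlines from $X$ pass through $s$. Let $\ell$ be the line through one of them. Suppose another has signed horizontal offsets $d_0$ and $d_1$ from $\ell$ at heights $0$ and $t$. Lemma~\ref{lem:two} gives $|d_0|+|d_1|\le 8\,\opt/t$. Its offset at a height $y\in[t,2t]$ therefore satisfies
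\[
\left|\frac yt\,d_1-\Bigl(\frac yt-1\Bigr)d_0\right|\le \frac{16\,\opt}{t}.
\]
Hence $X$ lies in a parallelogram of height $t$ and horizontal width $32\,\opt/t$.

\paragraph{Proof of property (ii).}
Let $C'\subseteq C\cap W$ be given by Lemma~\ref{lem:window}, and let $[y_0,y_1]$ be its range of heights. Let $C''$ be the part of $C'$ above height $(y_0+y_1)/2$. It contains the copy of $C'$ scaled by $1/2$ about a highest point, so $\area(C'')\ge\area(C')/4$. Since $y_0\ge0$, its heights lie in $[y_1/2,y_1]$.

The trapezoids that meet the interior of $C''$ lie on one ascending path of the tree. Along such a path, the cuts have heights
\[
0<b_1<2b_1\le b_2<2b_2\le b_3<\cdots.
\]
Any three consecutive positive terms include a pair $b_i,2b_i$. So the open interval $(y_1/2,y_1)$ contains at most two terms, and the cuts split $C''$ into at most three convex parts. Each part lies in one piece, and the largest has area at least $\area(C)/(9\cdot4\cdot3)$.

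\paragraph{Time analysis.}
Step 1 takes $O(n)$ time. Step 2 takes time linear in the size of $W$~\cite{Ch91}. Steps 3 and 4 take constant time per trapezoid and at most double the number of trapezoids. This proves Theorem~\ref{thm:partition}.

\paragraph{A constant-factor approximation.}
Define the \emph{weight} of a horizontal section of a trapezoid from Step 2 as its length times its height above the base. Within one trapezoid the weight is a quadratic function of the height. So a heaviest section $pq$, over all regions, can be found in $O(n)$ time.

Apply Lemma~\ref{lem:window} to $\Copt$. The resulting set $C'$ has a range of heights $[y_0,y_1]$. Let $w$ be its width at height $y=(y_0+y_1)/2$. The width is a concave function of the height, so
\[
\opt/9\le\area(C')\le w(y_1-y_0)\le 2wy.
\]
Thus $pq$ has weight at least $\opt/18$. Compute sightlines from $p$ and $q$ in linear time~\cite{GHLST87}. The triangle constructed in Lemma~\ref{lem:two} then has area at least $\opt/144$. This proves Theorem~\ref{thm:const}.

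\section{Approximating the maximum convex subpolygon}\label{sec:approx}

A \emph{frame} is an affine coordinate system in the plane. We say that it \emph{$K$-fits} a convex body $C$ if, in its coordinates, $C\subseteq[-K,K]^2$ and $\area(C)\ge1/K$. We first solve the problem in a given frame, and then construct short lists of frames.

\subsection{Approximation in a given frame}\label{ssec:frame}

A \emph{triangle query} asks whether a given closed triangle lies in the interior of $P$. In this subsection $P$ may have holes.

\begin{lemma}\label{lem:local}
Fix a constant $K$. Given a frame, one can compute a (possibly empty) convex polygon $Q\subseteq P$ such that $\area(Q)\ge(1-\eps)\area(C)$ for every convex body $C\subseteq P$ that the frame $K$-fits. The computation uses $O(\eps^{-1}\log\eps^{-1})$ triangle queries and $O(\eps^{-4})$ additional time.
\end{lemma}

\begin{proof}
Such a body $C$ has width $\Omega(K^{-2})$ in every direction, so it contains a disk of radius $\Omega(K^{-2})$. It therefore contains a cell of a fixed square grid on $[-K,K]^2$ with $O(1)$ cells. We try all cells and keep the best output. After translating and scaling, we may assume that
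\[
B\subseteq C\subseteq LB,\qquad B=[-1,1]^2,
\]
where $L$ is an integer constant. Let $\delta=1/m^2$, where $m=\lceil c\,\eps^{-1/2}\rceil$ for a large constant $c$. Since $\area(C)\ge4$, it suffices to lose area $O(\delta)$.

\smallskip\noindent\emph{A star-shaped substitute for $P$.}
Draw rays from the origin through the points of $\partial B$ whose coordinates are multiples of $\delta$. They bound $8/\delta$ closed cones. For each cone $\sigma$, use binary search to find the largest multiple $r_\sigma\le L$ of $\delta$ such that the triangle $\sigma\cap r_\sigma B$ lies in the interior of $P$. If no positive multiple works, abandon the current cell. The union $S$ of these triangles is star-shaped and lies in $P$. This step makes $O(\delta^{-1}\log\delta^{-1})$ queries, and we make no others.

Let $C_1=(1-(L+2)\delta)C$, so that $C_1\supseteq B/2$. We claim that $C_1\cap\sigma\subseteq r_\sigma B$ for every $\sigma$. Let $z\in C_1\cap\sigma$, and let $r$ be $\|z\|_\infty$ rounded up to a multiple of $\delta$. The two outer vertices of $\sigma\cap rB$ lie in $z+(L+1)\delta B$. By convexity, $z+(L+2)\delta B\subseteq C$. So this triangle lies in the interior of $C$, and $r\le r_\sigma$.

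\smallskip\noindent\emph{Candidate vertices.}
Consider the $8m$ rays through the points of $\partial B$ whose coordinates are multiples of $1/m$. Let $V$ be the set of points on these rays whose $\ell_\infty$-norm is a multiple of $\delta$ and at most $L$. Then $|V|=O(m^3)$. Let $Z$ be a set of $O(m^2)$ points that meets every axis-parallel rectangle of area $\delta$ in $LB$; a scaled van der Corput set has this property~\cite{DJ13}.

We claim that $C_1$ contains a convex polygon $Q^*$ of area $\area(C)-O(\delta)$ whose unique lowest vertex is in $Z$ and whose other vertices are in $V$.

Cut off a bottom cap of $C_1$ with area $8L\delta$ by a horizontal line, and let $t$ be the height of the cap. The cap contains a horizontal segment of length $8L\delta/t$. It also contains an axis-parallel square of side $t/(2L)$, obtained by shrinking $B/2$ towards a lowest point of $C_1$. The Minkowski average of the segment and the square is an axis-parallel rectangle of area at least $\delta$ in the cap. So the cap contains a point $s\in Z$. Let $C_2$ be the part of $C_1$ that is not below $s$. Then $B/4\subseteq C_2\subseteq LB$ and $\area(C_2)=\area(C)-O(\delta)$.

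Let $u_1,\dots,u_{8m}$ be the points where the $8m$ rays meet $\partial C_2$. By the inclusions just stated, the radial map from $\partial B$ to $\partial C_2$ is $O(1)$-Lipschitz. Hence the boundary arcs between consecutive points $u_j$ have length $O(1/m)$. A convex arc of length $\lambda$ and total turning angle $\theta$ encloses area at most $\lambda^2\theta$ with the segment joining its ends. The turning angles sum to at most $2\pi$, so $\conv\{u_j\}$ misses only $O(1/m^2)$ of the area of $C_2$.

Let $v_j$ be the last point of $V$ strictly before $u_j$ on its ray. The points $v_j$ are interior to $C_2$, so they lie strictly above $s$. Also $\conv\{v_j\}\supseteq(1-4\delta)\conv\{u_j\}$. Thus $Q^*=\conv\{s,v_1,\dots,v_{8m}\}$ proves the claim.

\smallskip\noindent\emph{Dynamic programming.}
Form a directed graph on $V\cup Z$. An ordered pair of distinct points $(p,q)$ is an edge if $pq\cap\sigma\subseteq r_\sigma B$ for every cone $\sigma$, and its weight is $\det(p,q)/2$. There are $O(m^6)$ pairs, and each is tested in $O(m^2)$ time. Sort the edges by their direction angle in $[0,2\pi)$, breaking ties arbitrarily.

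For each $s\in Z$, scan the sorted edges once, maintaining for each vertex the heaviest walk from $s$ that uses edges in sorted order. This takes $O(m^6)$ time for each $s$. Output the heaviest closed walk found.

A closed walk with nondecreasing direction angles in $[0,2\pi)$ bounds a possibly degenerate convex polygon, and its weight is the area of that polygon. The boundary lies in the star-shaped set $S$, so the whole polygon lies in $S\subseteq P$. The counterclockwise boundary of $Q^*$, started at its lowest vertex, is one of the walks considered. The total time is $O(m^8)=O(\eps^{-4})$.
\end{proof}

\subsection{Frames for a simple polygon}\label{ssec:simple}

Given a piece $X$, take a lowest vertex $p$ and a highest vertex $q$. Let $R$ be the smallest parallelogram containing $X$ with two horizontal sides and two sides parallel to $pq$. The points $p$, $q$ and the contact points on the latter two sides span half the area of $R$. Therefore $\area(R)\le2\area(\conv X)$. The \emph{frame of $X$} is a frame in which $R=[0,1]^2$. It can be computed in time linear in the size of $X$.

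\begin{lemma}\label{lem:fit}
Let $\area(\conv X)\le32\,\opt$ and $0<\eta\le1$. Suppose that a convex body $C\subseteq P$ has a convex subset $C'\subseteq X$ of area at least $\eta\,\opt$. Then the frame of $X$ $O(\eta^{-2})$-fits $C$.
\end{lemma}
\begin{proof}
We have $\eta\,\opt\le\area(R)\le64\,\opt$. In the frame of $X$ this gives $\area(C')\ge\eta/64$ and $\area(C)\le1/\eta$. Since $C'\subseteq[0,1]^2$, its width in every direction is at least $w=\eta/(64\sqrt2)$. The same then holds for $C$. If $D$ is the diameter of $C$, then $Dw/2\le\area(C)$, so $D=O(\eta^{-2})$. Finally, $C$ meets $[0,1]^2$.
\end{proof}

\noindent Algorithm {\bf A2}:
\begin{enumerate}\itemsep 1pt
\item[{\sc Step 1.}] Run Algorithm {\bf A1}, and let $a$ be the largest area of a piece.
\item[{\sc Step 2.}] For every piece of area at least $a/(32\cdot108)$, apply Lemma~\ref{lem:local} in its frame, with the constant $K$ that Lemma~\ref{lem:fit} gives for $\eta=1/108$.
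\item[{\sc Step 3.}] Return the largest polygon found.
\end{enumerate}

\paragraph{Approximation ratio.}
By Theorem~\ref{thm:partition}, $\opt/108\le a\le32\,\opt$. Some piece contains a convex subset of $\Copt$ with area at least $\opt/108$, and so that piece is processed in Step 2. Its frame $K$-fits $\Copt$ by Lemma~\ref{lem:fit}. By Lemma~\ref{lem:local}, the output has area at least $(1-\eps)\opt$.

\paragraph{Time analysis.}
The pieces processed in Step 2 have disjoint interiors and area $\Omega(\opt)$ each, so there are $O(\rho)$ of them. A triangle lies in the interior of a simple polygon exactly when its three sides do. So a triangle query reduces to a constant number of point location and ray shooting queries. These take $O(\log n)$ time after $O(n)$ deterministic preprocessing~\cite{GHLST87,Ch91}. Adding the cost of Lemma~\ref{lem:local} over all frames, we obtain our main result.

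\medskip\noindent
{\bf Theorem~\ref{thm:simple}.} {\em In a simple polygon with $n$ vertices, a convex polygon of area at least $(1-\eps)\opt$ can be found deterministically in $O(n+\rho\,(\eps^{-1}\log\eps^{-1}\,\log n+\eps^{-4}))$ time.}

\subsection{Frames for a polygon with holes}\label{ssec:holes}

Now let $P$ have $h\ge1$ holes. We cut it into $O(h)$ simple polygons. If one of them contains a large convex portion of $\Copt$, then Theorem~\ref{thm:partition} provides a frame. Otherwise we use the following lemma, in which all trapezoids have two vertical sides.

\begin{lemma}\label{lem:net}
Given $k$ trapezoids of total area $M>0$, one can compute $O(k^2)$ frames in $O(k^2\log 2k)$ time with the following property. Let $C$ be a convex body whose core has area at least $M/(32k)$. If each vertical section of the core lies in one of the trapezoids, then one of the frames $48$-fits $C$.
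\end{lemma}

\begin{proof}
Let $C_0$ be the core of $C$. Since $M/(32k)\le\area(C_0)\le M$, we have $A\le\area(C_0)\le2A$ for some $A=M/2^i$ with $2\le2^i\le64k$. We run the construction below for each such $A$.

Let $f(x)$ be the total length of the sections of the trapezoids at abscissa $x$. It is piecewise linear with $O(k)$ pieces, and $\int f=M$. For a dyadic interval $J$, that is, one of the form $[j2^r,(j+1)2^r]$ with integers $j$ and $r$, put
\[
\nu(J)=\frac{|J|}{A}\,\inf_J f .
\]
Let $I^-$ and $I^+$ denote the first and last quarters of a dyadic interval $I$. Call $I$ \emph{active} if $\nu(I^-)\ge1/128$ and $\nu(I^+)\ge1/128$.

\smallskip\noindent\emph{Construction.}
For each active $I$, choose $x^\pm\in I^\pm$ with $f(x^\pm)\le2\inf_{I^\pm}f$. Put $\lambda=A/(32|I|)$. On each section of a trapezoid at $x^-$ or $x^+$, mark the points at distances $\lambda,2\lambda,\dots$ from its lower end. This marks $O(\nu(I^\pm))$ points at $x^\pm$. For each marked point $p$ at $x^-$ and each marked point $q$ at $x^+$, output the frame with origin $p$ and basis vectors $q-p$ and $(0,A/|I|)$.

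\smallskip\noindent\emph{One frame fits.}
Let $\ell$ be the length of the projection of $C_0$ to the $x$-axis. By concavity, the vertical sections of $C_0$ over the middle half of the projection have length at least $A/(4\ell)$. The middle half contains a dyadic interval $I$ with $\ell/8<|I|\le\ell/4$. The sections over $I$ are longer than $\lambda$, and each lies in one trapezoid. Hence $I$ is active, and $C_0$ contains marked points $p$ at $x^-$ and $q$ at $x^+$.

The horizontal distance from $p$ to $q$ is between $|I|/2$ and $|I|$. So in their frame, $C_0$ has area between $1$ and $4$, and its projection to the first axis has length at most $16$. It contains $(0,0)$ and $(1,0)$, so the area bound shows that its second coordinates are at most $8$ in absolute value. Since $C$ is obtained by doubling $C_0$ about a point of $C_0$, we have $C\subseteq[-48,48]^2$.

\smallskip\noindent\emph{Number of frames.}
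For $x\in J$ we have $\inf_Jf\le\min\{f(x),M/|J|\}$. Almost every $x$ lies in exactly one dyadic interval of each length. Summing over all dyadic intervals gives
\[
\sum_J\nu(J)^2\le\frac1{A^2}\int\sum_{r\in\mathbb Z}\min\{2^rf(x)^2,\,2^{-r}M^2\}\,dx
\le\frac1{A^2}\int4Mf(x)\,dx=\frac{4M^2}{A^2}.
\]
An active $I$ produces $O(\nu(I^-)^2+\nu(I^+)^2)$ frames. So there are $O(M^2/A^2)$ frames for the given $A$, and $O(k^2)$ frames over all values of $A$.

\smallskip\noindent\emph{Running time.}
If $\nu(J)\ge1/128$ and $x\in J$, then $|J|\ge A/(128f(x))$. Therefore
\[
\sum_{J:\ \nu(J)\ge1/128}\nu(J)\le\frac1A\int\sum_{r:\ 2^rf(x)\ge A/128}\min\{f(x),\,2^{-r}M\}\,dx
=O\Bigl(\frac MA\log 2k\Bigr).
\]
Up to a constant factor, this also bounds the number of active intervals.

To find them, compute the $O(M/A)$ abscissae that divide $\int f$ into portions of size $A/256$. If $I$ is active, both $I^-$ and $I^+$ contain one of these abscissae. For each pair of abscissae, list the $O(1)$ dyadic intervals that contain both and have length at most twice their distance. Remove duplicates by sorting. A range-minimum tree on the linear pieces of $f$ tests each candidate, and finds $x^\pm$, in $O(\log2k)$ time.

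For each active interval, marking the points takes $O(k)$ time plus constant time per point. The time for the given $A$ is thus $O((M^2/A^2+kM/A)\log2k)$, and the sum over $A$ is $O(k^2\log2k)$.
\end{proof}

\paragraph{Cutting the polygon.}
We use a version of the standard corridor decomposition. After a shear, the vertices of $P$ have distinct abscissae. Compute the vertical trapezoidal decomposition in $O(n\log n)$ time. The edges of its adjacency graph correspond to vertical chords. The graph is connected, has maximum degree at most $4$, and has $h$ independent cycles.

Delete leaves repeatedly. Call the $O(h)$ nodes of degree at least $3$ in the remaining graph \emph{junctions}. If the remaining graph is a cycle, make one of its nodes a junction. The other remaining nodes form $O(h)$ paths.

Cut $P$ along all chords that bound junction trapezoids. Also cut along one chord inside each path with at least two nodes, which prevents a part from touching itself at a vertex. Call these chords \emph{doors}. They divide $P$ into $O(h)$ \emph{parts} with $O(n)$ vertices in total. Each part is a junction trapezoid, or a simple polygon with at most two doors.

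We associate trapezoids with some of the parts. For a junction, take the trapezoid itself. For any other part with two doors on different vertical lines, take the convex hull of all segments in the part that join the two doors, if there are any. This hull is spanned by the portions of the two doors that are weakly visible from each other, so it can be computed in linear time~\cite{GHLST87}. If the doors are at horizontal distance $t$, its vertical sides have length at most $8\,\opt/t$ by Lemma~\ref{lem:two}.

We obtain $k=O(h)$ trapezoids of total area $M\le8k\,\opt$. Our list consists of the $O(h^2)$ frames given by Lemma~\ref{lem:net}, together with the frames of the $O(n)$ pieces obtained by running Algorithm {\bf A1} on every part. We apply Lemma~\ref{lem:local} in each frame and return the best output.

\paragraph{Approximation ratio.}
It suffices to show that some frame on the list $O(1)$-fits $\Copt$. A door that meets the interior of $\Copt$ crosses it completely. So the doors cut $\Copt$ into vertical slices, each contained in one part.

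Suppose that some slice has area at least $\opt/9$. By Theorem~\ref{thm:partition}, a piece of its part contains a convex subset of $\Copt$ with area at least $\opt/972$. The convex hull of this piece has area at most $32\,\opt$, so Lemma~\ref{lem:fit} applies.

Suppose now that all slices have area less than $\opt/9$. The first and last slices are caps of $\Copt$. Every other slice consists of the convex hull of its two vertical sides, together with at most two caps of $\Copt$, one above and one below. That hull lies in the trapezoid associated with the part. By Lemma~\ref{lem:core}, the core of $\Copt$ misses all these caps. Hence each vertical section of the core lies in one of our $k$ trapezoids. The core has area $\opt/4\ge M/(32k)$, so Lemma~\ref{lem:net} applies.

\paragraph{Time analysis.}
Choose one vertex from each hole. A triangle lies in the interior of $P$ exactly when its sides do and it contains none of the $h$ chosen vertices. Ray shooting in $P$ takes $O(\log n)$ time after $(n+h^2)\log^{O(1)}n$ preprocessing~\cite{CW15}. Triangle range counting among $h$ points takes polylogarithmic time after $h^2\log^{O(1)}n$ preprocessing~\cite{Ma93}. So a triangle query takes $\log^{O(1)}n$ time. There are $O(n+h^2)$ frames, and the result follows.

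\medskip\noindent
{\bf Theorem~\ref{thm:holes}.} {\em In a polygon with $n$ vertices and $h$ holes, a convex polygon of area at least $(1-\eps)\opt$ can be found deterministically in $O((n+h^2)(\eps^{-1}\log\eps^{-1}\,\log^{O(1)}n+\eps^{-4}))$ time.}

\section{Conclusions}\label{sec:conclusion}

Theorem~\ref{thm:partition}(ii) holds for every convex subset of a simple polygon, so the same frames serve other objectives. We record two consequences, and then list some open questions.

\paragraph{Largest triangle.}
A largest triangle in a simple polygon can be found exactly in $O(n^4)$ time~\cite{MS92}, and the approximation scheme in~\cite{HKKMS06} is restricted to fat triangles. Every convex body contains a triangle with a quarter of its area. So if we divide the threshold in Algorithm {\bf A2} by $4$, one of its $O(\rho)$ frames $O(1)$-fits a largest triangle $C$.

In the notation of Lemma~\ref{lem:local}, round the vertices of $(1-4\delta)C_1$ to the nearest points of the grid $\delta\mathbb Z^2$. The new triangle lies in $C_1$ and has area $\area(C)-O(\delta)$. Testing all $O(\delta^{-6})$ grid triangles in $LB$ against $S$ therefore gives a deterministic $(1-\eps)$-approximation in $O(n+\rho\,(\eps^{-1}\log\eps^{-1}\log n+\eps^{-7}))$ time.

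\paragraph{Largest perimeter.}
Let $C$ be a convex subset of a simple polygon with maximum perimeter, where a segment counts twice. Let $D$ be its diameter. We follow the case distinction of~\cite{CCKSV17}. If $C$ has width at most $\eps D$, then a longest segment in $P$ is a $(1-\eps)$-approximation.

Otherwise $\area(C)\ge\eps D^2/2$. The perimeter of $\Copt$ is at most $\pi D$, so $\opt=O(D^2)$. By Theorem~\ref{thm:partition} and Lemma~\ref{lem:fit}, the frame of some piece $O(\eps^{-2})$-fits $C$. In each of the $O(n)$ frames, run the procedure of Lemma~\ref{lem:local} with the following changes. Take $\delta$ polynomially small in $\eps$, take $V=Z=LB\cap\delta\mathbb Z^2$, and use the original Euclidean lengths as weights. The convex hull of the grid points in $C_1$ contains $(1-O(\delta))C_1$, and perimeter is monotone under inclusion.

Thus the perimeter problem reduces deterministically, in $\eps^{-O(1)}n\log n$ time, to approximating a longest segment. A near-linear scheme for the latter is given in~\cite{HKKMS06}.

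\paragraph{Open questions.}
\begin{itemize}
\item[(1)] Is there a linear-time $(1-\eps)$-approximation for all simple polygons, for fixed $\eps$? In Algorithm {\bf A2}, the factor $\log n$ comes only from the triangle queries.
\item[(2)] Can the exponent $2$ in Theorem~\ref{thm:holes} be reduced? We do not know this even for point holes in a square.
\item[(3)] How far can the term $\eps^{-4}$ in Lemma~\ref{lem:local} be lowered?
\end{itemize}

\end{document}
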